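\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ld}[1]{\mathrel{\perp_{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\title{Global identifiability is decidable\\ for differential-difference models}
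\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global structural identifiability of rational ODE and PDE models can be decided by differential elimination.
Models on spatial lattices and models with several delays also involve commuting shifts, and with two shifts even the consistency of a polynomial system is undecidable.
We show that identifiability remains decidable. For any number of shifts and spatial derivatives, we prove that
\begin{itemize}
\item an algorithm decides whether a function of the parameters and states is globally identifiable;
\item in the presence of a shift, identifiability and input-output identifiability agree, and the field of identifiable functions is computable;
\item in every finitely generated difference-differential field of characteristic zero, membership in finitely generated difference-differential subfields is decidable, and so is their linear disjointness.
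\end{itemize}
The proof treats linear disjointness as conditional independence and shows that the observations have a finite, computable memory.
\end{abstract}

\section{Introduction}

A parameter of a model is globally identifiable if exact knowledge of the inputs and outputs of a generic experiment leaves only one possible value for it.
For rational ODE models this property is well understood.
It is equivalent to membership in the field generated by the inputs, the outputs and their derivatives, and it is decidable~\cite{HOPY}.
Ovchinnikov, Pogudin and Thompson~\cite{OPT} determined how it relates to input-output (IO) equations and characteristic sets, and all identifiable functions can be computed~\cite{OPPS}.
Byrne et al.~\cite{PDE} carried the IO theory over to evolution PDEs.

Many models also contain shifts. In a model of a tissue or a crystal, the same equations hold at every site of a lattice $\ZZ^r$ and couple neighboring sites; lateral inhibition on a sheet of cells~\cite{Collier} is a typical example.
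A model with $r$ incommensurate delays leads to the same algebra.
For delay models there are rank criteria and elimination results of a local nature~\cite{ZXM,AW}, as well as sufficient conditions~\cite{JT}.
For one shift, one can decide whether a system has a consequence in a chosen set of unknowns~\cite{LOPS}.
We know of no decision procedure for global identifiability, even for $r=1$.

For $r\geqslant 2$ there are reasons to expect that none exists.
The states compatible with given outputs can form a two-dimensional tiling space (Example~\ref{ex:tiling}).
Kari~\cite{Kari} proved that injectivity of cellular automata on $\ZZ^2$ is undecidable, and Pogudin, Scanlon and Wibmer~\cite{PSW} proved the same for consistency of polynomial difference equations on $\ZZ^2$.
One can search larger and larger sets of sites for a formula that recovers a parameter. The difficulty is to know when to give up.
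We solve this problem for all $r$, allowing spatial derivatives as well.
\begin{itemize}
\item Global identifiability is decidable (Theorem~\ref{thm:decide}). The number of sites and derivatives needed has a computable bound that does not depend on the coefficients of the model (Corollary~\ref{cor:bound}).
\item If the model has a shift or a spatial derivative, identifiability coincides with IO-identifiability, with no hypothesis on first integrals. One can compute finitely many IO-equations whose coefficients generate the field of identifiable functions (Theorem~\ref{thm:io}).
\item Subfield membership and linear disjointness are decidable in every finitely generated difference-differential field of characteristic zero (Theorems~\ref{thm:main} and~\ref{thm:all}).
\end{itemize}
The problem becomes undecidable if generic data are replaced by all data, or if the shifts need not commute (Proposition~\ref{prop:undec}).
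We make no claim of efficiency. For delay models, the results concern known delays and the algebraic notion of identifiability (Remark~\ref{rem:delay}).

The closest earlier result is that of B\'eaur and Kari~\cite{BK}, who decide injectivity of cellular automata that are homomorphisms over a finite group.
From their work we take the plan of cutting the lattice into slabs and inducting on its dimension.
Their proofs rest on the group structure and on the density of periodic points.
We use instead a stopping rule (Lemma~\ref{lem:memory}): if one more past observation gives no new information about the present state, then no earlier observation does.
This is an analogue of the classical fact that the observability chain of a linear system stops at its first repetition.

Section~\ref{sec:def} gives the definitions and examples. Section~\ref{sec:tech} contains the algorithm for linear disjointness, and Section~\ref{sec:ident} applies it to models. Section~\ref{sec:scope} treats arbitrary finitely generated fields and the two undecidable variants.

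\section{Models and definitions of identifiability}\label{sec:def}

\subsection{Identifiability}

\begin{notation}[Fields with operators]
Fix a field $k$ of characteristic zero and an integer $s\geqslant 0$.
\begin{enumerate}[(a)]
\item An \emph{$r$-field} is a field containing $k$, with automorphisms $\sigma_1,\ldots,\sigma_r$ and derivations $\partial_1,\ldots,\partial_s$ that are $k$-linear and commute pairwise. We use multi-indices $\sigma^\lambda$ and $\partial^\theta$ for $\lambda\in\ZZ^r$ and $\theta\in\NN^s$.
\item An \emph{$r$-subfield} is a subfield that contains $k$ and is stable under all $\sigma_i^{\pm1}$ and $\partial_i$. The smallest one containing a tuple $a$ is written $\gen{a}_r$. It is \emph{finitely generated} if $a$ can be chosen finite. Forgetting $\sigma_r$ makes an $r$-field into an $(r-1)$-field.
\item The \emph{free $r$-field} on variables $z$ with parameters $\mu$ is the field of rational functions over $k$ in the indeterminates $\mu_i$ and $\sigma^\lambda\partial^\theta z_j$. The shifts fix $\mu$ and the derivations annihilate it.
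\item Our algorithms use only arithmetic operations and zero tests in $k$. For inputs with rational or algebraic coefficients, they are algorithms in the ordinary sense.
\end{enumerate}
\end{notation}

For models we take $k=\CC$. Let $\mu$, $x$, $u$, $y$ be finite tuples of parameters, states, inputs and outputs. A \emph{model} is a system
\begin{equation}\label{eq:model}
\Sigma=\begin{cases} x'=f/Q,\\ y=g/Q,\end{cases}
\end{equation}
where $Q\neq0$ and the entries of $f$ and $g$ are polynomials over $\CC$ in $\mu$ and in the $\sigma^\lambda\partial^\theta x_j$ and $\sigma^\lambda\partial^\theta u_j$.
The prime denotes the time derivative, and the equations are imposed at every site of $\ZZ^r$.
ODE models have $r=s=0$, evolution PDEs have $r=0$, and lattice differential equations have $s=0$.
A parameter that varies from site to site is a state with zero time derivative.

\begin{notation}[Generic solution and data]\label{not:generic}
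Let $\Sigma$ be a model.
\begin{enumerate}[(a)]
\item Let $\F$ be the free $r$-field on $x,u,u',u'',\ldots$ with parameters $\mu$. It has a unique $\CC(\mu)$-linear derivation $'$ that commutes with the operators, sends $u^{(i)}$ to $u^{(i+1)}$, and sends $x$ to $f/Q$. Put $y=g/Q$ in $\F$.
\item The elements $\sigma^\lambda\partial^\theta y_j^{(i)}$ and $\sigma^\lambda\partial^\theta u_j^{(i)}$ are the \emph{measurements}. They generate over $\CC$ an $r$-subfield $\E\subset\F$.
\item A \emph{data point} is an assignment of complex values to the indeterminates of $\F$ at which no $\sigma^\lambda Q$ vanishes.
\end{enumerate}
\end{notation}

A data point specifies the parameters, the initial state and the input. It determines a unique solution of $\Sigma$ in formal power series at every site. Up to factorials, the values of the measurements are the Taylor coefficients of the outputs and inputs of this solution.

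\begin{definition}[Identifiability, cf.~\cite{HOPY,OPT}]\label{def:id}
An element $h\in\F$ is \emph{identifiable} if there is a nonzero polynomial $P$ in the indeterminates of $\F$ with the following property. Whenever $p$ and $\tilde p$ are data points at which $h$ is defined, $P(p)\neq0$, and all measurements agree at $p$ and $\tilde p$, we have $h(p)=h(\tilde p)$.
\end{definition}

The usual algebraic criterion holds in this setting.

\begin{proposition}\label{prop:crit}
An element $h\in\F$ is identifiable if and only if $h\in\E$.
\end{proposition}

\begin{proof}
Let $h=e_1/e_2$, where $e_1$ and $e_2\ne0$ are polynomials in the measurements. The denominators of $e_1$ and $e_2$ divide products of shifts of $Q$. So $e_2h=e_1$ holds at every data point where $h$ is defined, and we can take for $P$ the numerator of $e_2$.

Now let $h\notin\E$ and let $P\neq0$. Choose a countable field $k_0\subset\CC$ containing the coefficients of $\Sigma$, $h$ and $P$. Choose a data point $p$ whose coordinates are algebraically independent over $k_0$. Then $P(p)\ne0$, and $h(p)$ lies outside the field generated over $k_0$ by the values of the measurements at $p$. Some automorphism $\alpha$ of $\CC$ fixes that field and moves $h(p)$. The pair $p$, $\tilde p=\alpha\circ p$ violates Definition~\ref{def:id}.
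\end{proof}

Thus an identifiable element is recovered from finitely many derivatives at finitely many sites, without knowledge of distant boundary conditions. We call $\E\cap\CC(\mu)$ the \emph{field of identifiable functions}.

\begin{remark}[Delays]\label{rem:delay}
Given a model with known constant delays, choose a basis $\tau_1,\ldots,\tau_r$ of the group they generate and read $\sigma_ix$ as $x(t-\tau_i)$.
Then $h\in\E$ says that the equations imply a rational formula for $h$ in delayed inputs, delayed outputs and their derivatives. This is the global counterpart of the algebraic identifiability of~\cite{ZXM}. The formula holds along every smooth solution on a long enough interval, wherever the denominators do not vanish.

Continuity between the times $t-\tau$ and $t$ can give further information, which we do not study. For $x'(t)=\mu x(t-\tau)$ and $y=x^2$, we have $\mu\notin\E$, although $y'$ has the sign of $\mu$ along a real solution without zeros.
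\end{remark}

\subsection{IO-identifiability}

\begin{definition}[IO-identifiability, cf.~\cite{OPT}]
The \emph{IO-equations} of $\Sigma$ are the polynomial relations over $\CC(\mu)$ among the measurements. The \emph{field of IO-identifiable functions} is the field of definition over $\CC$ of their ideal. That is, it is the smallest field between $\CC$ and $\CC(\mu)$ over which this ideal has a set of generators.
\end{definition}

In the examples we write $x_\lambda=\sigma^\lambda x$. The first one shows that the answer can depend on the geometry of the lattice in a way that no rank test detects.

\begin{example}
On the square or the triangular lattice, consider
\[
x_\lambda'=\mu\sum_{\nu\sim\lambda}x_\nu,\qquad y_\lambda=x_\lambda^2,
\]
where $\nu$ runs over the neighbors of $\lambda$. Let $\alpha$ be an automorphism of the algebraic closure of $\F$ that fixes $\E$. Then $\alpha(x_\lambda)=\varepsilon_\lambda x_\lambda$ with $\varepsilon_\lambda=\pm1$. Since $\alpha$ fixes $y_\lambda'$,
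\[
\frac{\mu}{\alpha(\mu)}=\frac{\sum_{\nu\sim\lambda}\varepsilon_\lambda\varepsilon_\nu x_\nu}{\sum_{\nu\sim\lambda}x_\nu}.
\]
For distant sites the right-hand sides involve disjoint variables, so they are constant. Hence $\mu/\alpha(\mu)=\varepsilon_\lambda\varepsilon_\nu$ for every edge, and $\mu^2\in\E$.
On the triangular lattice, the product around a triangle gives $\alpha(\mu)=\mu$, so the field of identifiable functions is $\CC(\mu)$.
On the square lattice, the substitution $x_\lambda\mapsto(-1)^{\lambda_1+\lambda_2}x_\lambda$, $\mu\mapsto-\mu$ fixes $\E$, so that field is $\CC(\mu^2)$.
\end{example}

\begin{example}\label{ex:tiling}
Let $r=2$, $x'=0$, $y_1=x^2$ and $y_2=x\cdot\sigma_1x\cdot\sigma_2x$.
The states with the same outputs as a generic state $(x_\lambda)$ are the $(\varepsilon_\lambda x_\lambda)$ with $\varepsilon_\lambda=\pm1$ and $\varepsilon_{i,j}\varepsilon_{i+1,j}\varepsilon_{i,j+1}=1$.
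There are two possibilities at each site and uncountably many in all.
\end{example}

\section{Technical result: an algorithm for linear disjointness}\label{sec:tech}

\subsection{Linear disjointness and a finiteness lemma}

\begin{notation}
For subfields $A,B,C$ of a common field, all containing $k$, write $AB$ for the compositum. Write $A\ld{C}B$ if $AC$ and $BC$ are linearly disjoint over $C$. Informally, $B$ gives no information about $A$ beyond what $C$ gives.
\end{notation}

We use the following standard properties; see \cite[Chapter~VIII, \S3]{Lang}.
\begin{enumerate}[(L1)]
\item The relation is symmetric in $A$ and $B$, is preserved by automorphisms, and passes to subfields of $AC$ and $BC$. It holds if it holds for all subfields of $A$ and $B$ that are finitely generated as fields over $k$.
\item $A\ld{C}BD$ if and only if $A\ld{C}B$ and $A\ld{CB}D$.
\item If $A\ld{C}B$, then $AC\cap BC=C$. In particular, $A\ld{C}A$ if and only if $A\subset C$.
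\item Let $C\subset B$ and let $a$ be a family of elements. Then $k(a)\ld{C}B$ if and only if the ideal of relations of $a$ over $B$ is generated by polynomials over $C$.
\end{enumerate}
We use (L1) without comment. Two consequences of (L2) will be needed often.
\begin{itemize}
\item[(M)] \emph{Moving into the base.} If $A\ld{C}B$, $A^*\subset AC$ and $B^*\subset BC$, then $A\ld{CA^*B^*}B$.
\item[(R)] \emph{Replacement.} Let $C^*\subset C\subset B$ and $C^*\subset B^*\subset B$. Suppose that $A\ld{C^*}C$ and $A\ld{B^*}B$. Then $A\ld{C}B$ if and only if $A\ld{C^*}B^*$.
\end{itemize}
For (M), apply (L2) once on each side. In (R), both statements are equivalent to $A\ld{C^*}B$.

Let $a=(a_1,\ldots,a_m)$ be a tuple in an $r$-field. For $\nu=(\beta,j)$ with $\beta=(\lambda,\theta)\in\NN^{r+s}$, put $a_\nu=\sigma^\lambda\partial^\theta a_j$. Order these indices by comparing $(|\beta|,\beta,j)$ lexicographically. For an $r$-subfield $C$, define
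\[
d_C(\nu)=[C(a_{\leqslant\nu}):C(a_{<\nu})]\in\{1,2,\ldots,\infty\}.
\]
The next lemma is a variant of the limit degree arguments of Cohn and Levin~\cite{Cohn,Levin}. It gives no bound on the generators in part~(b).

\begin{lemma}\label{lem:finite}
Let $a$ be a finite tuple and $B$ any $r$-subfield of an $r$-field.
\begin{enumerate}[(a)]
\item For an $r$-subfield $C\subset B$, we have $\gen{a}_r\ld{C}B$ if and only if $d_C=d_B$.
\item There is a finitely generated $r$-subfield $C\subset B$ with $\gen{a}_r\ld{C}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every finite subset of $\gen{a}_r$ can be shifted into the field generated by the $a_\nu$, and shifts preserve $B$ and $C$. By (L2), the relation $\gen{a}_r\ld{C}B$ therefore holds if and only if $k(a_\nu)\ld{C(a_{<\nu})}B$ for all $\nu$. The latter says that $d_C(\nu)=d_B(\nu)$.

(b) For every $r$-subfield $C$, the function $d_C(\beta,j)$ does not increase when a coordinate of $\beta$ increases. Indeed, suppose that $d_C(\nu)$ is finite. Applying $\sigma_i$ to the minimal polynomial of $a_\nu$ gives an equation of the same degree for $\sigma_ia_\nu$ over its predecessors. Applying $\partial_i$ gives a linear equation for $\partial_ia_\nu$ over its predecessors, with nonzero leading coefficient since the characteristic is zero.

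By Dickson's lemma, for each $j$ the set $\{(\beta,d)\in\NN^{r+s+1}\mid d\geqslant d_B(\beta,j)\}$ has finitely many minimal elements. The corresponding minimal polynomials can be written using finitely many elements of $B$. Let $C$ be the $r$-subfield that these generate.
If $d_B(\gamma,j)$ is finite, choose a minimal $(\beta,d)\leqslant(\gamma,d_B(\gamma,j))$. Then
\[
d_C(\gamma,j)\leqslant d_C(\beta,j)\leqslant d\leqslant d_B(\gamma,j).
\]
Since always $d_C\geqslant d_B$, we get $d_C=d_B$, and (a) applies.
\end{proof}

\subsection{Presentations}

\begin{notation}[Slabs]
Let $r\geqslant1$ and $\sigma=\sigma_r$. For an $r$-field $A=\gen{a}_r$ with a chosen finite generating tuple, and for $I\subset\ZZ$, put
\[
A_I=\gen{\sigma^ia\mid i\in I}_{r-1}.
\]
We use abbreviations such as $A_0$, $A_{<0}$ and $A_{\geqslant0}$. For the empty set, $A_\varnothing=k$.
\end{notation}

\begin{definition}[Presentation]
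A \emph{presentation} of $\Omega=\gen{z}_r$, with its finite tuple $z$, is defined by induction on $r$.
\begin{itemize}
\item For $r=0$, it is a characteristic set of the prime differential ideal of relations of $z$ over $k$ (see \cite{Kolchin,OPT} for this notion).
\item For $r\geqslant1$, it consists of an integer $w\geqslant1$, called a \emph{Markov order}, such that
\begin{equation}\label{eq:markov}
\Omega_{\geqslant0}\ld{\Omega_{[-w,-1]}}\Omega_{<0},
\end{equation}
and an algorithm that, given $m\geqslant0$, returns a presentation of the $(r-1)$-field $\Omega_{[0,m]}$ with the tuple $(z,\sigma z,\ldots,\sigma^mz)$.
\end{itemize}
Elements of a presented field are given as rational expressions in the $\sigma^\lambda\partial^\theta z_j$.
\end{definition}

By (M), any integer larger than a Markov order is again a Markov order.

\begin{example}\label{ex:free}
A free $r$-field on finitely many variables has an explicit presentation, with the parameters included among the generators. For $r=0$, take the polynomials $\partial_i\mu_j$. For $r\geqslant1$, take $w=1$ and note that every slab $\Omega_{[0,m]}$ is a free $(r-1)$-field.
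\end{example}

\begin{theorem}\label{thm:main}
There are algorithms that, given $r$ and a presented $r$-field $\Omega=\gen{z}_r$,
\begin{enumerate}[(a)]
\item decide whether $\gen{a}_r\ld{\gen{c}_r}\gen{b}_r$ for finite tuples $a,b,c$ in $\Omega$, and in particular whether an element belongs to $\gen{c}_r$;
\item compute a presentation of $\gen{a}_r$ for a finite tuple $a$ in $\Omega$;
\item given another presented $r$-field $\gen{\tilde z}_r$, decide whether $z\mapsto\tilde z$ extends to an isomorphism of $r$-fields over $k$.
\end{enumerate}
\end{theorem}

The statement on membership follows from the rest of (a) by (L3). We argue by induction on $r$.

\begin{proof}[Proof for $r=0$]
We use the following result~\cite{BLM}: from a characteristic set of a prime differential ideal for one ranking, one can compute a characteristic set for any other given ranking, without factoring polynomials.

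Let $a_i=p_i/q_i$. Introduce new variables $v_i$, ranked above all derivatives of $z$. Adjoin the polynomials $q_iv_i-p_i$, reduced by the given characteristic set. This gives a characteristic set of the prime ideal of relations of $(z,a)$. Passing to a ranking that eliminates $z$ proves (b), for any desired ranking on $a$.

For (a), we may assume that $b$ contains $c$. Put $B=\gen{b}_0$ and $C=\gen{c}_0$. Compute a characteristic set for $(c,a)$, ranking all derivatives of $c$ below those of $a$ and ordering the latter as in Lemma~\ref{lem:finite}.
Recall that the ideal contains no nonzero polynomial reduced with respect to this set, and in particular no initial or separant.
Consequently, if $a_\nu$ is a leader, then $d_C(\nu)$ is the degree in $a_\nu$ of the corresponding polynomial. If $a_\nu$ is a proper derivative of a leader, then $d_C(\nu)=1$. Otherwise $d_C(\nu)=\infty$.
Describe $d_B$ in the same way, compare the two finite descriptions, and apply Lemma~\ref{lem:finite}(a).

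For (c), a prime differential ideal is the saturation of the differential ideal generated by its characteristic set by the initials and separants. So two such ideals are equal if and only if each characteristic set lies in the other ideal and none of its initials and separants does. This is checked by reduction.
\end{proof}

\subsection{Finite memory and the induction step}

\begin{lemma}\label{lem:memory}
Let $r\geqslant1$ and assume Theorem~\ref{thm:main} for $r-1$. Let $\Omega$ be a presented $r$-field with Markov order $w$, and let $O=\gen{o}_r$ for a finite tuple $o$ in $\Omega_{[0,w]}$. One can compute $n\geqslant1$ such that
\begin{align}
\Omega_{\geqslant0}&\ld{O_{[-n,-1]}}O_{<0},\label{eq:past}\\
\Omega_{\leqslant w}&\ld{O_{[1,n]}}O_{>0},\label{eq:future}\\
\Omega_{[0,m+w]}&\ld{O_{[-n,m+n]}}O\qquad\text{for all }m\geqslant0.\label{eq:both}
\end{align}
These relations remain true when $n$ is increased.
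\end{lemma}

\begin{proof}
Put $T=\Omega_{[0,w-1]}$, which plays the role of the present state. Shifting~\eqref{eq:markov} by $w$ gives
\begin{equation}\label{eq:cut}
\Omega_{\geqslant0}\ld{T}\Omega_{<w}.
\end{equation}
Note that $O_{<0}\subset\Omega_{<w}$ and $O_{\geqslant0}\subset\Omega_{\geqslant0}$. Consider the statement
\[
\mathsf P(n):\qquad T\ld{O_{[-n,-1]}}O_{[-n-1,-1]}.
\]
It concerns finitely generated $(r-1)$-subfields of a slab of finite width, so it is decidable.

\step{1}{$\mathsf P(n)$ holds for some $n$.}
Apply Lemma~\ref{lem:finite}(b) to the $(r-1)$-fields $T$ and $O_{<0}$. The resulting finitely generated field lies in some $O_{[-n,-1]}$, and (M) gives $\mathsf P(n)$.

\step{2}{$\mathsf P(n)$ implies $\mathsf P(n+1)$.}
Moving $O_{[-n,-1]}$ into the base of~\eqref{eq:cut}, we get $\Omega_{\geqslant0}\ld{TO_{[-n,-1]}}O_{[-n-1,-1]}$. Together with $\mathsf P(n)$ and (L2), this yields
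\begin{equation}\label{eq:onestep}
\Omega_{\geqslant0}\ld{O_{[-n,-1]}}O_{[-n-1,-1]}.
\end{equation}
Both $O_0$ and $\sigma T$ lie in $\Omega_{\geqslant0}$. Moving $O_0$ into the base gives $\sigma T\ld{O_{[-n,0]}}O_{[-n-1,0]}$. Applying $\sigma^{-1}$ gives $\mathsf P(n+1)$.

\step{3}{The three relations.}
Test $\mathsf P(1),\mathsf P(2),\ldots$ until some $\mathsf P(n)$ holds. By Step~2, relation~\eqref{eq:onestep} holds for this $n$ and all larger ones. Chaining these relations by (L2) proves~\eqref{eq:past}.

Replacing $\sigma$ by $\sigma^{-1}$ and $z$ by $\sigma^wz$ preserves both~\eqref{eq:cut} and the hypothesis on $o$. The same procedure then gives an $n$ for~\eqref{eq:future}. By (M), both relations persist for larger $n$, so we take the maximum of the two values.

Finally, let $X=\Omega_{[0,m+w]}$. Moving $O_{\geqslant0}$ into the base of~\eqref{eq:past} gives $X\ld{O_{\geqslant-n}}O$. Shift~\eqref{eq:future} by $m$ and move $O_{[-n,m]}\subset\Omega_{\leqslant m+w}$ into the base. This gives $X\ld{O_{[-n,m+n]}}O_{\geqslant-n}$. Now (L2) proves~\eqref{eq:both}.
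\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r\geqslant1$]
After applying a common shift to the tuples and increasing $w$, we may assume that $a,b,c$ lie in $\Omega_{[0,w]}$.

(a) We may also assume that both $a$ and $b$ contain $c$. Put
\[
A=\gen{a}_r,\qquad B=\gen{b}_r,\qquad C=\gen{c}_r,\qquad D=\gen{a,b}_r.
\]
Compute an $n$ for which Lemma~\ref{lem:memory} holds for all four fields. We claim that
\begin{equation}\label{eq:reduction}
A\ld{C}B\quad\Longleftrightarrow\quad A_{[0,n]}\ld{C_{[-n,2n]}}B_{[-n,2n]}.
\end{equation}
The right-hand side is a question inside the $(r-1)$-field $\Omega_{[-n,2n+w]}$, so it is decidable by induction.

\step{1}{Truncating $A$.}
For $m\geqslant0$, consider the statement
\[
\mathsf Q(m):\qquad A_0\ld{CA_{[-m,-1]}}BA_{[-m,-1]}.
\]
Since $B$ and $C$ are stable under $\sigma^{\pm1}$, property (L2) shows that $A_{[0,m]}\ld{C}B$ if and only if $\mathsf Q(0),\ldots,\mathsf Q(m)$ hold. Hence $A\ld{C}B$ if and only if $\mathsf Q(m)$ holds for all $m$.

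Let $m\geqslant n$, and put $C^*=A_{[-n,-1]}C_{\geqslant0}$ and $B^*=D_{[-n,-1]}B_{\geqslant0}$. Then $C^*\subset B^*$ and
\[
C^*\subset CA_{[-m,-1]}\subset A_{<0}C_{\geqslant0},\qquad
B^*\subset BA_{[-m,-1]}\subset D_{<0}B_{\geqslant0}.
\]
Take~\eqref{eq:past} for $O=A$ and move $C_{\geqslant0}$ into the base. Take it for $O=D$ and move $B_{\geqslant0}$ into the base. We obtain
\[
A_0\ld{C^*}CA_{[-m,-1]},\qquad A_0\ld{B^*}BA_{[-m,-1]}.
\]
By (R), $\mathsf Q(m)$ is equivalent to $A_0\ld{C^*}B^*$, which does not involve $m$. So $\mathsf Q(n)$ implies $\mathsf Q(m)$ for all $m\geqslant n$. Therefore $A\ld{C}B$ if and only if $A_{[0,n]}\ld{C}B$.

\step{2}{Truncating $B$ and $C$.}
Since $A_{[0,n]}\subset\Omega_{[0,n+w]}$, relation~\eqref{eq:both} gives
\[
A_{[0,n]}\ld{C_{[-n,2n]}}C,\qquad A_{[0,n]}\ld{B_{[-n,2n]}}B.
\]
Another application of (R) proves~\eqref{eq:reduction}.

\smallskip
(b) By~\eqref{eq:past} for $O=A=\gen{a}_r$, the integer $n$ is a Markov order of $A$. Each $A_{[0,m]}$ is a finitely generated $(r-1)$-subfield of $\Omega_{[0,m+w]}$, so its presentation is computable by induction.

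\smallskip
(c) Let $w$ be a Markov order for both fields. For $m\geqslant w$, relation~\eqref{eq:markov} gives
\begin{equation}\label{eq:tensor}
\Omega_{[0,m+1]}=\operatorname{Frac}\bigl(\Omega_{[0,m]}\otimes_{\Omega_{[m+1-w,m]}}\Omega_{[m+1-w,m+1]}\bigr),
\end{equation}
and likewise for the second field. So if $z\mapsto\tilde z$ induces an isomorphism of the slabs over $[0,w]$, it does so over every $[0,m]$. Then $z$ and $\tilde z$ satisfy the same relations, since every relation can be shifted into such a slab. The converse is clear, and the condition over $[0,w]$ is decidable by induction.
\end{proof}

\begin{remark}
For $s=0$, a tuple $g$ in the free $r$-field on $x$ is a cellular automaton on $\ZZ^r$ with a rational local rule. It has a left inverse of the same kind exactly when all $x_j$ lie in $\gen{g}_r$. This is decidable in every dimension, in contrast with Kari's theorem for finite alphabets~\cite{Kari}.
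\end{remark}

\section{Identifiability and IO-identifiability}\label{sec:ident}

\subsection{Deciding identifiability}

We return to Notation~\ref{not:generic}. The time derivative does not preserve slabs, so we deal with it first. Put
\[
\F_j=\gen{\mu,x,u,\ldots,u^{(j)}}_r,\qquad
\E_j=\gen{y,u,\ldots,y^{(j)},u^{(j)}}_r,\qquad
U_j=\gen{u^{(i)}\mid i>j}_r.
\]
In this section the subscript $j$ counts time derivatives. We have $\E_j\subset\F_j$, and $\F_j$ is presented by Example~\ref{ex:free}.

\begin{lemma}\label{lem:time}
One can compute $j_0$ such that $\E=\E_jU_j$ and $\F_j\ld{\E_j}\E$ for all $j\geqslant j_0$.
\end{lemma}

\begin{proof}
The field $U_j$ is generated by indeterminates that are algebraically independent over $\F_j$. Hence
\begin{equation}\label{eq:inputs}
\F_j\ld{E}EU_j\qquad\text{for every field }\CC\subset E\subset\F_j.
\end{equation}
So the first assertion implies the second. The first one persists when $j$ increases.

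By Lemma~\ref{lem:finite}(b) and (M), we have $\gen{\mu,x}_r\ld{\E_jU_j}\E$ for some $j$. The compositum of $\gen{\mu,x}_r$ and $\E_jU_j$ is $\F$, so (L3) gives $\E=\E_jU_j$.

It remains to recognize such a $j$. The equality $\E=\E_jU_j$ holds if and only if $\E_jU_j$ is closed under the time derivative, that is, contains the entries of $y^{(j+1)}$. By~\eqref{eq:inputs} for $j+1$ and (L3), this means that these entries lie in $\E_j\gen{u^{(j+1)}}_r$. Theorem~\ref{thm:main}(a) decides this inside $\F_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:decide}
There is an algorithm that, given a model~\eqref{eq:model} with any $r$ and $s$ and an element $h\in\F$, decides whether $h$ is identifiable. If it is, the algorithm expresses $h$ as a rational function of the measurements.
\end{theorem}

\begin{proof}
Choose $j\geqslant j_0$ with $h\in\F_j$. By Proposition~\ref{prop:crit}, Lemma~\ref{lem:time} and (L3), $h$ is identifiable if and only if $h\in\E_j$. This is decided by Theorem~\ref{thm:main}(a).

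In the positive case, try $N=1,2,\ldots$. Look for polynomials $e_1,e_2$ of degree at most $N$ in the measurements with $|\lambda|,|\theta|,i\leqslant N$ such that $e_2h=e_1$ and $e_2\neq0$ in $\F$. Each attempt is linear algebra, and one of them succeeds.
\end{proof}

An algorithm of this kind yields uniform bounds by compactness, a principle developed in~\cite{LOPS2}.

\begin{corollary}\label{cor:bound}
There is a computable function $N(d)$ with the following property. Suppose that $r$, $s$, the number of variables, and all degrees, orders and shift lengths in $\Sigma$ and $h$ are at most $d$. If $h$ is identifiable, then it is a quotient of polynomials of degree at most $N(d)$ in the measurements with $|\lambda|,|\theta|,i\leqslant N(d)$.
\end{corollary}

\begin{proof}
For given $d$ there are finitely many input formats. Fix one. Its coefficient vectors form a constructible set $V$ defined over $\QQ$.
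The inputs on which the algorithm follows a given halting sequence of zero tests form a constructible subset, with a computable description over $\QQ$.
These countably many subsets cover $V$. Since $\CC$ is uncountable, finitely many of them do.
Enumerate the halting sequences until they cover $V$, which can be tested by quantifier elimination. Then take the largest $N$ that they return.
\end{proof}

\begin{corollary}
It is decidable whether the measurements of two models, with the same operators, inputs and outputs, satisfy the same polynomial relations over $\CC$.
\end{corollary}

\begin{proof}
Take $j\geqslant j_0$ for both models. By Theorem~\ref{thm:main}(b,c), we can test whether matching the generators defines an isomorphism $\E_{j+1}\to\tilde\E_{j+1}$. This condition is necessary. If it holds, the isomorphism extends to $\E\to\tilde\E$, matching the remaining derivatives of $u$. The extension commutes with the time derivative on the generators of $\E_jU_j=\E$, hence everywhere. So it matches all measurements.
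\end{proof}

\subsection{Identifiable functions via IO-equations}

For ODE models, an IO-identifiable function need not be identifiable when there are rational first integrals~\cite{OPT}. A spatial derivative removes this obstruction~\cite{PDE}, and part (a) below shows that a shift does too. Its proof is the classical argument for linear disjointness from constants~\cite{Kolchin}. Part (b) needs Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:io}
Let $\Sigma$ be a model with $r+s\geqslant1$.
\begin{enumerate}[(a)]
\item The fields of identifiable and of IO-identifiable functions coincide.
\item One can compute finitely many IO-equations whose coefficients generate this field over $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (L4), the field $K_{\mathrm{IO}}$ of IO-identifiable functions is the smallest field $K$ between $\CC$ and $\CC(\mu)$ with $\E\ld{K}\CC(\mu)$. Put $K_{\mathrm{id}}=\E\cap\CC(\mu)$.

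(a) By (L3), $K_{\mathrm{id}}\subset K_{\mathrm{IO}}$. For the other inclusion, we show that $\E\ld{K_{\mathrm{id}}}\CC(\mu)$.
Let $\Delta=\sigma_1-1$ if $r\geqslant1$, and $\Delta=\partial_1$ otherwise. The kernel of $\Delta$ on $\F$ is $\CC(\mu)$. To see this, suppose that $e$ depends on an indeterminate other than the parameters. Choose such an indeterminate $v$ with the largest exponent of $\sigma_1$, respectively $\partial_1$. Then $\Delta e$ depends on $\sigma_1v$, respectively $\partial_1v$.

Suppose that $c_1,\ldots,c_m\in\CC(\mu)$ are linearly independent over $K_{\mathrm{id}}$ but dependent over $\E$, with $m$ minimal. Write $\sum e_ic_i=0$ with $e_i\in\E$ and $e_1=1$. Applying $\Delta$ gives a shorter relation, so all $\Delta e_i$ vanish. Then all $e_i$ lie in $K_{\mathrm{id}}$, a contradiction.

(b) Enumerate the measurements. By elimination, compute the reduced Gr\"obner basis $G_N$ of the ideal of relations over $\CC(\mu)$ among the first $N$ of them. The coefficients of $G_N$ generate over $\CC$ the field of definition $K_N$ of this ideal.
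By (L1), (L4) and (M), the fields $K_N$ increase and their union is $K_{\mathrm{IO}}$. As a subfield of $\CC(\mu)$, this union is finitely generated over $\CC$, so it equals some $K_N$.

We have $K_N=K_{\mathrm{IO}}$ if and only if $\E\ld{K_N}\CC(\mu)$. For $j=j_0$, Lemma~\ref{lem:time} and (M) give $\CC(\mu)\ld{K_N\E_j}\E$. By (L2), our condition is thus equivalent to $\E_j\ld{K_N}\CC(\mu)$. Theorem~\ref{thm:main}(a) decides this inside $\F_j$. Return the first $G_N$ that passes the test.
\end{proof}

\section{The extent of decidability}\label{sec:scope}

\subsection{Arbitrary finitely generated fields}

So far the ambient fields have been free. The generic solution of an implicit system, given by a prime ideal stable under the operators, can generate any finitely generated $r$-field. We show that Theorem~\ref{thm:main} applies to all of these.

\begin{lemma}\label{lem:amalgam}
Let $\Omega=\gen{a,\tilde a}_r$, where the finite tuples $a$ and $\tilde a$ both contain a tuple $b$. Put $A=\gen{a}_r$, $\tilde A=\gen{\tilde a}_r$ and $B=\gen{b}_r$, and suppose that $A\ld{B}\tilde A$. From presentations of $A$ and $\tilde A$ one can compute a presentation of $\Omega$.
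\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, compute characteristic sets for $a$ and $\tilde a$, with the derivatives of $b$ ranked lowest and in the same order. Take the first set together with the elements of the second whose leaders are not derivatives of $b$. Rank the variables of $\tilde a$ outside $b$ highest. We obtain an autoreduced set of relations in $\Omega$. Since $\tilde a$ has the same degree function over $B$ and over $A$, this set has the leaders and degrees of a characteristic set. So it is one.

Let $r\geqslant1$. Compute an $n$ that is a Markov order of $A$ and of $\tilde A$, and for which Lemma~\ref{lem:memory} holds for $O=B$ inside each of them.

\step{1}{$2n$ is a Markov order of $\Omega$.}
We first prove that
\begin{align}
B_{>0}&\ld{B_{[1,n]}}\Omega_{\leqslant0},\label{eq:am1}\\
A_{>0}&\ld{A_{[1-n,0]}B_{>0}}A_{\leqslant0}\tilde A.\label{eq:am2}
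\end{align}
Relation~\eqref{eq:future} in $\tilde A$ and (M) give $\tilde A_{\leqslant0}\ld{B_{\leqslant n}}B$. With $\tilde A\ld{B}A$ and (L2), this gives $\tilde A_{\leqslant0}\ld{B_{\leqslant n}}A$. By (M), we get $\tilde A_{\leqslant0}\ld{A_{\leqslant0}B_{[1,n]}}B_{>0}$. Also $A_{\leqslant0}\ld{B_{[1,n]}}B_{>0}$, by~\eqref{eq:future} in $A$. Now (L2) proves~\eqref{eq:am1}.

The Markov property of $A$ and (M) give $A_{>0}\ld{A_{[1-n,0]}B_{>0}}A_{\leqslant0}B$. The hypothesis and (M) give $A_{>0}\ld{A_{\leqslant0}B}\tilde A$. Now (L2) proves~\eqref{eq:am2}.

Put $W=\Omega_{[1-n,0]}B_{[1,n]}$. Apply (M) to~\eqref{eq:am1}, to~\eqref{eq:am2}, and to~\eqref{eq:am2} with $A$ and $\tilde A$ exchanged. We obtain
\[
\Omega_{\leqslant0}\ld{W}B_{>0},\qquad
\Omega_{\leqslant0}\ld{WB_{>0}}A_{>0},\qquad
\Omega_{\leqslant0}\ld{WA_{>0}}\tilde A_{>0}.
\]
By (L2), $\Omega_{\leqslant0}\ld{W}\Omega_{>0}$. Moving $\Omega_{[1,n]}$ into the base gives $\Omega_{\leqslant n}\ld{\Omega_{[1-n,n]}}\Omega_{>n}$, as required.

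\step{2}{Presenting the slabs.}
Let $I=[0,m]$ and $J=[-n,m+n]$. By~\eqref{eq:both} in $A$, we have $A_I\ld{B_J}B$. With $A\ld{B}\tilde A$, this gives $A_I\ld{B_J}\tilde A_I$.
Theorem~\ref{thm:main}(b) provides presentations of the $(r-1)$-fields $A_IB_J$ and $\tilde A_IB_J$. By induction we get a presentation of their compositum, and then one of its subfield $\Omega_I$.
\end{proof}

\begin{theorem}\label{thm:all}
Every finitely generated $r$-field $\Omega$ has a presentation. Hence there is an algorithm, depending on $\Omega$, that decides membership in and linear disjointness of its finitely generated $r$-subfields.
\end{theorem}

\begin{proof}
For $r=0$, a characteristic set exists. Let $r\geqslant1$. Lemma~\ref{lem:finite}(b) for $(r-1)$-fields gives a $w\geqslant1$ with $\Omega_0\ld{\Omega_{[-w,-1]}}\Omega_{<0}$. By shifting and (M), we get $\Omega_i\ld{\Omega_{[-w,i-1]}}\Omega_{<0}$ for all $i\geqslant0$. By (L2), $w$ is a Markov order.

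By induction, $\Omega_{[0,w]}$ has a presentation; fix one. Theorem~\ref{thm:main}(b) computes presentations of the narrower slabs. Formula~\eqref{eq:tensor} and Lemma~\ref{lem:amalgam} compute those of the wider slabs one after another. Thus $\Omega$ has a presentation, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

We do not claim that a presentation can be computed from an arbitrary system of equations for $\Omega$. For the models~\eqref{eq:model}, Example~\ref{ex:free} supplies it.

\subsection{Two undecidable variants}

\begin{proposition}\label{prop:undec}
The following problems are undecidable for polynomial models over $\QQ$ with $s=0$.
\begin{enumerate}[(a)]
\item For $r=2$: do the outputs determine a given parameter at every data point?
\item With $\ZZ^r$ replaced by a product $\Gamma$ of two free groups of rank two: is a given linear function of the states identifiable?
\end{enumerate}
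\end{proposition}

\begin{proof}
(a) It is undecidable whether a finite system $q=0$ of difference polynomial equations over $\QQ$ has a complex-valued solution on $\ZZ^2$ \cite[Proposition~3.9]{PSW}. Consider the model $x'=0$, $y=(q,\mu q)$. At a solution of $q=0$, the outputs vanish for every $\mu$. If there is no solution, then at every data point some entry of $q$ is nonzero at some site, and $\mu$ is a quotient of two outputs there.

(b) By Mihailova's theorem~\cite{Mih}, $\Gamma$ has a subgroup $H$ with finitely many generators $\gamma_1,\ldots,\gamma_m$ and undecidable membership problem. Consider $x_\lambda'=0$ and $y_{i,\lambda}=x_{\lambda\gamma_i}-x_\lambda$ for $\lambda\in\Gamma$.
If $\gamma\in H$, then $x_\gamma-x_1$ is a signed sum of outputs. If $\gamma\notin H$, then adding $1$ to $x_\lambda$ for all $\lambda\in H$ preserves the outputs and changes $x_\gamma-x_1$. So $x_\gamma-x_1$ is identifiable exactly when $\gamma\in H$.
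\end{proof}

\end{document}
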